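\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{Retrieval of quantum states from position, momentum and one discrete observable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a quantum state on $L^2(\R^d)$ from its position distribution, its momentum distribution and the distribution of one further observable. The first two do not suffice, and Wright conjectured that a suitable third one removes the ambiguity. This was recently proved for pure states with a third observable of continuous spectrum. We settle the problem for every spectral type and for mixed states: an observable is unitarily equivalent to one that completes position and momentum if and only if its spectrum is infinite. In particular, one orthonormal basis is enough, and then none of the three measurements can be omitted. The proof is a reference technique in which thin components of the unknown state serve as references and their intensity is subtracted by the third measurement. It gives a linear retrieval formula, from which the state is obtained by a Fourier method. The reconstruction is continuous, and no third observable makes it uniformly continuous.
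\end{abstract}

\section{Introduction}

Recovering a wave from intensities is a basic task in optics, acoustics and quantum tomography. In quantum mechanics the question goes back to Pauli \cite{Pau33}, who asked whether $|f|$ and $|\hat f|$ determine a wave function $f$ up to a constant factor. They do not; see \cite{Cor06, Vog78} for counterexamples and history. Vogt \cite{Vog78} recorded Wright's conjecture that three observables suffice. In the formulation of Jaming and Rathmair \cite{JR23}, one asks for a Borel measure $\mu$ and a unitary map $\mathcal U:L^2(\R)\to L^2(\R,\mu)$ such that $|f|$, $|\hat f|$ and $|\mathcal Uf|$ determine $f$ up to a constant phase.

The natural candidates fail. In any finite dimension $\geq5$, three orthonormal bases never determine all pure states, although four do \cite{CHST15b, HMW13, MP94}. On the line, a third quadrature is not enough \cite{CHST15a}, and neither is any finite family of quadratures \cite{FH26}. Three measurements were shown to suffice in \cite{JR23}, but these are not unitary. Recently, Liehr, Omer, Pineau and Taylor \cite[Theorem 1]{LOPT26} found a unitary operator $\mathcal U$ on $L^2(\R)$ for which $|f|$ and $|\mathcal Uf|$ already determine $f$. This proves Wright's conjecture with $\mu$ equal to Lebesgue measure, and the momentum is not needed at all. They also showed that two unitary measurements never suffice on a measure space with an atom \cite[Proposition 3]{LOPT26}.

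The case of a discrete third observable, such as an energy or a photon number, is therefore of a different nature: position and momentum must both be used. Measurements by orthonormal bases in infinite dimension are discussed as an open question in \cite[Section 9]{CHST15b}. To our knowledge, it was not known whether one basis can complete position and momentum, even for pure states.

We now describe the model. Let $\HH=L^2(\R^d)$, $d\geq1$, let $X=(X_1,\dots,X_d)$ be multiplication by the coordinates, and let $D=-\ii\nabla$. A \emph{state} is a positive operator $\rho$ of trace one, and it is \emph{pure} if it has rank one. For a self-adjoint operator $A$, the distribution of $A$ in the state $\rho$ is $\mu^A_\rho(\Delta)=\tr(\rho\,1_\Delta(A))$. The measures $\mu^X_\rho$ and $\mu^D_\rho$ on $\R^d$ are defined in the same way. We say that $A$ \emph{completes the Pauli data} if $\rho\mapsto(\mu^X_\rho,\mu^D_\rho,\mu^A_\rho)$ is injective on the set of all states.

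\begin{problem}[Wright's problem with prescribed spectrum]\label{prob}
Determine, up to unitary equivalence, all observables that complete the Pauli data. In particular, decide whether such an observable can have discrete spectrum.
\end{problem}

Our main result is the complete answer.

\begin{theorem}\label{main}
For a self-adjoint operator $A$ on $\HH$, the following are equivalent.
\begin{itemize}
\item[(i)] The spectrum of $A$ is an infinite set.
\item[(ii)] There is a unitary $W$ such that $WAW^*$ completes the Pauli data.
\item[(iii)] There is a unitary $W$ such that $X$, $D$ and $WAW^*$ determine all pure states.
\end{itemize}
The operator $W$ in (ii) can be taken in any neighbourhood of the identity in the strong operator topology.
\end{theorem}

\begin{corollary}\label{cor}
There is an orthonormal basis $(e_n)$ of $L^2(\R^d)$ such that every state $\rho$ is determined by $\mu^X_\rho$, $\mu^D_\rho$ and the numbers $\langle\rho e_n,e_n\rangle$. Moreover, Wright's conjecture holds for every prescribed $\sigma$-finite Borel measure $\mu$ on $\R$ with $\dim L^2(\R,\mu)=\infty$.
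\end{corollary}

The main difficulty is that position and momentum are fixed. A single family of orthogonal projections has to supply everything that they miss, without any decay or regularity of the state.

Our approach shares the use of references with the reference source technique of Zhang, Guo, Li and Liu \cite{ZGLL18}. They divide a measurement curve into sectors and assign two scaled reference sources to each sector. Subtracting the intensity measured without a reference then leaves a $2\times2$ system with a controlled determinant. A unitary measurement cannot add an external field, so our references must be components of the state itself. The underlying identity is
\begin{equation}\label{idea}
|z+tw|^2+|z-tw|^2-2|z|^2=2t^2|w|^2,\qquad z,w\in\mathbb C,\ t\in\R .
\end{equation}
Position and momentum will provide the first two terms, and the third observable will provide the intensity of the reference $z$. We divide momentum space into many sectors, each with its own reference. This makes the references so thin that infinitely many of them fit into one observable.

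The argument also uses the geometry of two projections \cite{Hal69}, parallel sums of operators \cite{AD69} and an elementary large sieve inequality \cite{DL92}. The idea that large coefficients on thin sets can produce a prescribed effective operator comes from homogenization theory; see, e.g., \cite{CS02}.

The paper is organized as follows. Section \ref{sec:ref} develops the reference technique. In Section \ref{sec:third} we construct the third observable and derive the retrieval formula. Section \ref{sec:fourier} recovers the state by a Fourier method and proves Theorem \ref{main}. Stability and sharpness are treated in Section \ref{sec:stab}, and Section \ref{sec:con} concludes.

\section{Reference technique}\label{sec:ref}

We first fix some notation. Put $I_R=[-R,R]$ and $t_+=\max(t,0)$, and for $t\geq0$ let
\[
g(t)=\min(t,4),\qquad \psi(t)=\min\bigl(1,(t-2)_+\bigr).
\]
All projections are orthogonal. We shall retrieve the expectations of the following countable family of operators.

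\begin{definition}\label{adm}
An operator is \emph{admissible} if it has the form $T=(u(X)+v(D))^{-1}$ with
\[
u(x)=\tfrac34+t\cos(\alpha\cdot x+\phi),\qquad v(\xi)=\tfrac34+t'\cos(\beta\cdot\xi+\phi'),
\]
where $t,t'\in\mathbb Q\cap[-\frac14,\frac14]$, $\alpha\in2\pi\mathbb Q^d$, $\beta\in\mathbb Q^d$ and $\phi,\phi'\in\{0,\frac\pi2\}$.
\end{definition}

We begin with a finite model of the references. Let $n_1,\dots,n_J$ be pairwise coprime positive integers with $\eta:=\sum_j1/n_j\leq1/4$, and let $n=n_1\cdots n_J$. We equip $\Z_n$ with the uniform probability. Let $S_0\subset\Z_n$ be the set of elements divisible by at least one $n_j$. On $\ell^2(\Z_n)$, let $P_0$ be multiplication by $1_{S_0}$, and let $Q_j$ be the projection onto the $n_j$-periodic functions of mean zero. Let $e$ be the constant function $1$, and let $w$ be the normalized indicator function of $\Z_n\setminus S_0$.

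\begin{lemma}\label{finite}
We have $\|w-e\|^2\leq2\eta$. For each $j$ there are a unit vector $z_j\in\Ran P_0$ and an angle $\theta_j\in(0,\pi/2)$ with
\[
(1-\eta)/n_j\leq\sin^2\theta_j\leq1/n_j
\]
such that the following holds. The plane $\Xi_j=\operatorname{span}\{z_j,w\}$ reduces $P_0$ and $Q_j$. On $\Xi_j$, these operators are the projections onto $z_j$ and onto $y_j=\cos\theta_j\,z_j+\sin\theta_j\,w$, respectively. On $\Xi_j^\perp$, the nonzero spectrum of $P_0+Q_j$ lies in $[\frac12,\frac32]$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the residues modulo $n_1,\dots,n_J$ are independent. Hence $\langle w,e\rangle=\prod_i(1-1/n_i)^{1/2}\geq1-\eta$, which gives the first claim. Put
\[
\lambda_j=\prod_{i\neq j}(1-1/n_i)\geq1-\eta,\qquad y_j=\frac{1-n_j1_{n_j\Z_n}}{\sqrt{n_j-1}} .
\]
Then $y_j$ is a unit vector in $\Ran Q_j$, and $(1-P_0)y_j=\sin\theta_j\,w$ with $\sin^2\theta_j=\lambda_j/n_j$. We set $z_j=P_0y_j/\cos\theta_j$.

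If $f\in\Ran Q_j$ is orthogonal to $y_j$, then $f$ vanishes on $n_j\Z_n$. By independence, $\langle f,w\rangle=0$ and $\|(1-P_0)f\|^2=\lambda_j\|f\|^2$. The first relation shows that $Q_jw$ is a multiple of $y_j$. Thus $\Xi_j=\operatorname{span}\{y_j,w\}$ reduces both projections, and they act on it as stated. The second relation shows that $\|P_0Q_j\|\leq\sqrt\eta\leq1/2$ on $\Xi_j^\perp$. There, the nonzero spectrum of $P_0+Q_j$ is that of the Gram operator
\[
\begin{pmatrix}1&P_0Q_j\\ Q_jP_0&1\end{pmatrix}
\]
on the direct sum of the two ranges. This proves the last claim.
\end{proof}

The next lemma is an operator version of \eqref{idea}.

\begin{lemma}\label{twobytwo}
There is a function $\omega$, with $\omega(\theta)\to0$ as $\theta\to0$, that has the following property. Let $a,m$ be self-adjoint operators on a Hilbert space $\KK$ with spectra in $[1,2]$, and put $T=(a^{-1}+m^{-1})^{-1}$. Let $\tau,\tau'\in[0,1]$, $0<\theta\leq\pi/4$ and $0<\Lambda\sin^2\theta\leq1$. Let $z,w$ be an orthonormal basis of $\mathbb C^2$, put $y=\cos\theta\,z+\sin\theta\,w$, and define
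\[
H=\Lambda\bigl(\tau a\otimes|z\rangle\langle z|+\tau'm\otimes|y\rangle\langle y|\bigr),\qquad \iota k=k\otimes w\quad(k\in\KK).
\]
Then
\[
\|\psi(H)\iota\|\leq\omega(\theta),\qquad \|g(H)\iota-\iota T\|\leq\omega(\theta)+1-\tau\tau'\Lambda\sin^2\theta .
\]
\end{lemma}

\begin{proof}
If $\tau=\tau'=0$, then $H=0$, and the claim follows from $\|T\|\leq1$. Otherwise, write $c=\cos\theta$, $\sigma=\sin\theta$, $a'=\tau a$ and $m'=\tau'm$. Since $a'+c^2m'\geq\tau+c^2\tau'>0$, we can define
\[
\Theta=-c\sigma(a'+c^2m')^{-1}m',\qquad \iota'k=k\otimes w+\Theta k\otimes z,
\]
and we have $\|\Theta\|\leq2\tan\theta$. The $z$-component of $H\iota'k$ vanishes by the choice of $\Theta$. Computing the $w$-component gives
\begin{equation}\label{intertwine}
H\iota'=\iota\widetilde T,\qquad \widetilde T=\Lambda\sigma^2\bigl(m'-c^2m'(a'+c^2m')^{-1}m'\bigr).
\end{equation}
If $\tau\tau'=0$, then $\widetilde T=0$. If $\tau\tau'>0$, then $\widetilde T=\Lambda\sigma^2(m'^{-1}+c^2a'^{-1})^{-1}$. In both cases $\tau\tau'\Lambda\sigma^2T\leq\widetilde T\leq c^{-2}T$. Hence
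\begin{equation}\label{Ttilde}
0\leq\widetilde T\leq2,\qquad \|\widetilde T-T\|\leq\tan^2\theta+1-\tau\tau'\Lambda\sigma^2 .
\end{equation}

By \eqref{intertwine}, $(H+1)\iota'=\iota(\widetilde T+1)+(\iota'-\iota)$. Since $H$ and $\widetilde T$ are nonnegative, it follows that
\[
\|(H+1)^{-1}\iota-\iota(\widetilde T+1)^{-1}\|\leq2\|\Theta\|\leq4\tan\theta .
\]
For the $k$-th powers of the resolvents the bound is $4k\tan\theta$. Both $g$ and $\psi$ are uniform limits on $[0,\infty)$ of polynomials in $(1+t)^{-1}$. Therefore, for $\varphi=g,\psi$, the norm $\|\varphi(H)\iota-\iota\varphi(\widetilde T)\|$ tends to zero with $\theta$, uniformly in all other data. Since $\psi(\widetilde T)=0$ and $g(\widetilde T)=\widetilde T$, the lemma follows from \eqref{Ttilde}.
\end{proof}

We also need a standard bound for thin sets; see \cite{DL92} for sharper versions.

\begin{lemma}\label{thin}
If $G\subset\R$ is measurable and $|G\cap[k,k+1]|\leq\gamma$ for all $k\in\Z$, then
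\[
\|1_G(X_1)1_{I_R}(D_1)\|^2\leq2(1+R^2)\gamma .
\]
The same bound holds with $X_1$ and $D_1$ interchanged.
\end{lemma}

\begin{proof}
In the variable $x_1$ we have $\sup_{[k,k+1]}|f|^2\leq2\int_k^{k+1}(|f|^2+|\partial_1f|^2)$. Multiply by $\gamma$, sum over $k$ and integrate in the other variables. Then use $\|\partial_1f\|\leq R\|f\|$ for $f\in\Ran1_{I_R}(D_1)$. The second claim follows by the Fourier transform.
\end{proof}

With these lemmas at hand, we can prove the central result of this section. It writes an admissible operator, approximately, as a function of position plus a function of momentum minus a reference that lives on thin sets.

\begin{theorem}\label{key}
Let $T$ be admissible, let $R,\varepsilon>0$, and let $\Phi\subset\HH$ be a finite set of unit vectors. There are bounded open sets $E,F\subset\R$ and bounded continuous functions $r,s\geq0$ on $\R^d$, with $r(x)=0$ for $x_1\notin E$ and $s(\xi)=0$ for $\xi_1\notin F$, such that
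\[
H=r(X)+s(D),\qquad P=1_E(X_1),\qquad Q=1_F(D_1)
\]
have the following properties:
\begin{itemize}
\item[(a)] $F\cap I_R=\emptyset$, $|E\cap I_R|\leq\varepsilon$, $\|P1_{I_R}(D_1)\|\leq\varepsilon$ and $\|Q1_{I_R}(X_1)\|\leq\varepsilon$;
\item[(b)] $\|\psi(H)f\|\leq3\|Pf\|+3\|Qf\|+\varepsilon\|f\|$ for all $f\in\HH$;
\item[(c)] $\|(g(H)-T)f\|\leq\varepsilon$ for all $f\in\Phi$.
\end{itemize}
\end{theorem}

\begin{proof}
We divide the proof into five steps.

\emph{Step 1: parameters and functions.}
Let $0<\delta\leq1/2$; at the end it is taken small in terms of $\varepsilon$ and $R$. Fix an integer $J\geq1/\delta$, the number of sectors. For a positive integer $b$ put $n_j=1+J!\,(b+j)$, $1\leq j\leq J$, and $\Lambda=n_1$. A prime dividing two of the $n_j$ would divide $J!$, which is impossible. So the $n_j$ are pairwise coprime. As $b\to\infty$ we have $\eta\to0$ and $n_1/n_j\to1$. By Lemma \ref{finite}, we can fix $b$ such that, for all $j$,
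\begin{equation}\label{param}
\eta\leq\delta^2/2,\qquad\theta_j\leq\pi/4,\qquad\omega(\theta_j)\leq\delta,\qquad1-\delta\leq\Lambda\sin^2\theta_j\leq1 .
\end{equation}
Let $S_j\subset\Z_n$ consist of the nonzero multiples of $n/n_j$. The sets $S_1,\dots,S_J$ are pairwise disjoint, and $Q_j$ is the projection onto the span of the characters $l\mapsto\ee^{2\pi\ii kl/n}$, $k\in S_j$.

Fix a continuous function $\kappa$ from the unit circle to $[0,1]$ with $\kappa(1)=1$, $\kappa(-1)=0$ and mean value at least $1-\delta$. For a positive integer $k$ and $S\subset\Z_k$, define
\[
\kappa_{k,S}(\ee^{\ii t})=\kappa(\ee^{\ii kt})\,1_S\bigl(\text{the integer nearest to }kt/2\pi\bigr).
\]
This function is continuous because $\kappa(-1)=0$. Fix also $\chi\in C_c^\infty(\R;[0,1])$ with $\chi(0)=1$.

Write $T=(u(X)+v(D))^{-1}$. Choose a positive integer $\ell$ such that $u$ is $\ell$-periodic in $x_1$ and $v$ is $2\pi\ell$-periodic in $\xi_1$. For a positive integer $\nu$, which will tend to infinity, put
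\[
L=\ell\nu,\qquad N=2\pi\ell\nu,\qquad h=\frac{2\pi}{nN},
\]
and define
\begin{align*}
p(x_1)&=\chi(x_1/\nu^2)\,\kappa_{n,S_0}(\ee^{\ii Nx_1}),\\
q(\xi_1)&=\chi(\xi_1/\nu^2)\sum_{j=1}^J\kappa_{J,\{j\}}(\ee^{\ii L\xi_1})\,\kappa_{n,S_j}(\ee^{\ii h\xi_1}).
\end{align*}
Both functions take values in $[0,1]$. Finally, set
\[
E=\{p>0\},\qquad F=\{q>0\},\qquad r=\frac{\Lambda(2p-1)_+}{u},\qquad s=\frac{\Lambda(2q-1)_+}{v}.
\]

\emph{Step 2: proof of (a).}
The set $E$ lies in a set of period $1/(\ell\nu)$ and density at most $\eta$. So it meets each unit interval in measure at most $\delta$.

Next consider the window $|\xi_1-kN|<N/2$, $k\in\Z$. If $k$ modulo $n$ belongs to none of $S_1,\dots,S_J$, then $F$ misses this window. This is the case for $k=0$, so $F\cap I_R=\emptyset$ for large $\nu$. Otherwise $k$ belongs to exactly one $S_j$, and the part of $F$ in the window lies in a set of period $2\pi/L$ and density $1/J$. A unit interval meets at most two windows. For $L\geq2\pi$ it therefore meets $F$ in measure at most $4/J\leq4\delta$. Now (a) follows from Lemma \ref{thin} if $\delta$ is small.

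\emph{Step 3: reduction to the finite model.}
Let $\mathfrak B$ be the $C^*$-algebra of bounded sequences $(Z_\nu)$ of operators on $\HH$, modulo the sequences that tend to zero in norm. Let $\mathfrak A\subset\mathfrak B$ be the unital $C^*$-algebra generated by the classes of $u=u(X)$, $v=v(D)$ and
\[
U=\ee^{\ii NX_1},\quad V=\ee^{\ii hD_1},\quad Y=\ee^{\ii LD_1},\quad\chi_1=\chi(X_1/\nu^2),\quad\chi_2=\chi(D_1/\nu^2).
\]
It contains the classes of $p=p(X_1)$, $q=q(D_1)$, $H$ and $T$.

We have $VU=\ee^{2\pi\ii/n}UV$. By the choice of $L$ and $N$, the operator $Y$ commutes with $U$ and $u$, and $U$ commutes with $v$. Moreover, $\|[V,u]\|\to0$ because $h\to0$. The commutators of $\chi_1$ and $\chi_2$ with $U,V,Y,u,v$ are $O(1/\nu)$, since these operators are finite combinations of translations and modulations by amounts $O(\nu)$. Writing $\chi_2$ as a Fourier integral of translations gives $\|[\chi_1,\chi_2]\|\to0$. Thus, in $\mathfrak A$, the elements $Y,\chi_1,\chi_2,U^n,V^n$ are central, and $U,V$ commute with $u,v$.

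Let $\varpi$ be an irreducible representation of $\mathfrak A$. Central elements act as scalars. We may therefore write $\varpi(U)=\zeta U_0$ and $\varpi(V)=\zeta'V_0$, where $\zeta,\zeta'$ are unimodular numbers with arguments in $[-\pi/n,\pi/n]$, and
\[
U_0^n=V_0^n=1,\qquad V_0U_0=\ee^{2\pi\ii/n}U_0V_0 .
\]
Such a pair generates a copy of the $n\times n$ matrices. So the representation space is $\KK\otimes\ell^2(\Z_n)$, with $U_0f(l)=\ee^{2\pi\ii l/n}f(l)$ and $V_0f(l)=f(l+1)$ on the second factor. The images of $u$ and $v$ commute with $U_0$ and $V_0$. Hence they have the form $a^{-1}\otimes1$ and $m^{-1}\otimes1$, with $1\leq a,m\leq2$.

At most one of the scalars $\varpi(\kappa_{J,\{j\}}(Y))$ is nonzero. Let $j$ be its index, or any index if all of them vanish. By the definition of $\kappa_{n,S}$,
\[
\varpi(p)=t\,(1\otimes P_0),\qquad\varpi(q)=t'\,(1\otimes Q_j),
\]
where $t=\varpi(\chi_1\kappa(U^n))$ and $t'=\varpi(\chi_2\kappa(V^n)\kappa(Y^J))$ are scalars in $[0,1]$. Consequently,
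\begin{equation}\label{fibre}
\varpi(H)=\Lambda(\tau a\otimes P_0+\tau'm\otimes Q_j),\qquad\tau=(2t-1)_+,\quad\tau'=(2t'-1)_+ ,
\end{equation}
and $\varpi(T)=(a^{-1}+m^{-1})^{-1}\otimes1$. By Lemma \ref{finite}, the restriction of \eqref{fibre} to the reducing subspace $\KK\otimes\Xi_j$ is the operator of Lemma \ref{twobytwo}.

An inequality between self-adjoint elements holds in $\mathfrak A$ if it holds in every irreducible representation. It then holds for the operators on $\HH$ up to an error that tends to zero in norm as $\nu\to\infty$. In the next two steps we omit $\varpi$, and we omit the identity on $\KK$.

\emph{Step 4: proof of (b).}
We claim that
\begin{equation}\label{ineqb}
\psi(H)^2\leq8(p+q)+2\delta^2\quad\text{in }\mathfrak A .
\end{equation}
If $\tau>0$, then $t>1/2$ and $P_0\leq2p$. Likewise, $Q_j\leq2q$ if $\tau'>0$. If $\tau\tau'=0$, then $\psi(H)^2$ is therefore bounded by $2p$ or by $2q$.

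Suppose that $\tau\tau'>0$. Let $G$ be the projection onto the sum of $\mathbb Cz_j$ and $(P_0+Q_j)\Xi_j^\perp$. By Lemma \ref{finite}, $G\leq2(P_0+Q_j)\leq4(p+q)$. The orthogonal complement of $\Ran G\oplus\mathbb Cw$ is annihilated by $P_0$ and $Q_j$, so $\psi(H)$ vanishes on its tensor product with $\KK$. Lemma \ref{twobytwo} and \eqref{param} now give
\[
\|\psi(H)f\|\leq\|Gf\|+\delta\|f\|
\]
for all vectors $f$ of the representation space. This proves \eqref{ineqb}. On $\HH$ we have $p\leq P$ and $q\leq Q$. Hence $\psi(H)^2\leq8(P+Q)+3\delta^2$ for large $\nu$, which yields (b).

\emph{Step 5: proof of (c).}
Let $G_e$ be the projection onto $\KK\otimes e$. We have $\|g(H)-T\|\leq4$, $\|w-e\|\leq\delta$ and $1-\tau\tau'\leq2(2-t-t')$. Lemma \ref{twobytwo} and \eqref{param} therefore give
\begin{equation}\label{ineqc}
\|(g(H)-T)f\|\leq\bigl(6\delta+2(2-t-t')\bigr)\|f\|+4\|(1-G_e)f\| .
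\end{equation}
Define
\[
\Gamma=(1-\chi_1)+(1-\chi_2)+(1-\kappa(U^n))+(1-\kappa(Y^J))+(1-\kappa_{n,\{0\}}(V))\in\mathfrak A .
\]
In the representation, $\kappa_{n,\{0\}}(V)=\kappa(V^n)G_e$. Hence $2-t-t'\leq\Gamma$ and $1-G_e\leq\Gamma$. Squaring \eqref{ineqc} and using $2-t-t'\leq2$, we obtain
\[
(g(H)-T)^2\leq108\delta^2+72\,\Gamma\quad\text{in }\mathfrak A .
\]
On $\HH$, the operators $\chi_1$, $\chi_2$ and $\kappa_{n,\{0\}}(V)$ tend strongly to $1$ as $\nu\to\infty$. By the Riemann--Lebesgue lemma, $\kappa(U^n)$ and $\kappa(Y^J)$ tend weakly to the mean value of $\kappa$. Thus, for every unit vector $f\in\HH$,
\[
\limsup_{\nu\to\infty}\|(g(H)-T)f\|^2\leq108\delta^2+144\delta .
\]
Taking first $\delta$ small and then $\nu$ large completes the proof.
\end{proof}

\section{The third observable and the retrieval formula}\label{sec:third}

In Theorem \ref{key} we have $H=g(H)+(H-4)_+$. The expectation of $H$ is known from position and momentum, and $g(H)$ approximates $T$. It remains to measure the references $(H-4)_+$, for all $T$ and all accuracies, with a single observable.

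\begin{theorem}\label{formula}
There are
\begin{itemize}
\item mutually orthogonal projections $\Pi_0,\Pi_1,\dots$ of infinite rank with sum $1$,
\item bounded Borel functions $\tilde r_i,\tilde s_i$ on $\R^d$, for $i\geq2$,
\item pairwise disjoint finite sets $\mathcal N_i\subset\{1,2,\dots\}$ and real numbers $c_n$,
\end{itemize}
with the following property. For each admissible $T$ there is an infinite set $\mathcal I_T$ of indices such that, for every state $\rho$,
\begin{equation}\label{retrieval}
\tr(\rho T)=\lim_{\mathcal I_T\ni i\to\infty}\Bigl(\int\tilde r_i\,\mathrm d\mu^X_\rho+\int\tilde s_i\,\mathrm d\mu^D_\rho-\sum_{n\in\mathcal N_i}c_n\tr(\rho\Pi_n)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a sequence of references.}
Let $T_1,T_3,T_5,\dots$ be a list of admissible operators in which each one occurs infinitely often, and put $T_k=0$ for even $k$. Let $(f_k)$ be dense in the unit sphere of $\HH$. We choose inductively $r_k,s_k,E_k,F_k$, with associated operators $H_k,P_k,Q_k$ as in Theorem \ref{key}, and integers $M_k\geq\max(2,\|r_k\|_\infty+\|s_k\|_\infty)$. They will satisfy (a)--(c) with
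\[
T=T_k,\qquad R=R_k,\qquad\varepsilon=\varepsilon_k,\qquad\Phi=\{f_1,\dots,f_k\}.
\]
Here $R_k\geq k$ is so large that $E_l\cup F_l\subset I_{R_k}$ for all $l<k$, and $\varepsilon_k$ is specified below.

For odd $k$ we apply Theorem \ref{key}. The even stages serve only to make the final projections infinite-dimensional. For even $k$ we take $r_k=0$ and $E_k=\emptyset$, and we let $F_k$ be a short open interval outside $I_{R_k}$. We let $s_k$ be a continuous function of $\xi_1$ that vanishes outside $F_k$ and has range $[0,M_{k-1}+4]$. Then $\psi(H_k)^2\leq Q_k$ and $g(H_k)^2\leq16Q_k$. So (a)--(c) hold if $F_k$ is short enough.

We take $\varepsilon_1=1$ and $\varepsilon_{k+1}\leq\varepsilon_k/2$. Then $\delta_k:=\sum_{j>k}\varepsilon_j\leq2\varepsilon_{k+1}$, and $\varepsilon_{k+1}$ is chosen after stage $k$. We can therefore make $\delta_k$ smaller than any positive number determined by the first $k$ stages. We require
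\begin{equation}\label{small}
\delta_k\leq\frac{2^{-k}}{16M_k^2},
\end{equation}
and one more condition of this kind in Step 2.

\emph{Step 2: separating the supports in position.}
Put $\Omega_k=\bigcup_{j>k}E_j$ and $O_k=1_{\Omega_k}(X_1)$, and define
\[
r_k'(x)=r_k(x)\bigl(1-1_{\Omega_k}(x_1)\bigr),\qquad H_k'=r_k'(X)+s_k(D).
\]
By (a), $|\Omega_k\cap I_k|\leq\delta_k$, so $O_k\to0$ strongly. Also by (a),
\[
\|O_kQ_k\|\leq\sum_{j>k}\|P_jQ_k\|\leq\delta_k,\qquad\text{so}\qquad\|O_ks_k(D)\|\leq M_k\delta_k .
\]
It follows that $\|H_k'O_k\|\leq M_k\delta_k$ and $\|H_k'(1-O_k)-(1-O_k)H_k\|\leq2M_k\delta_k$. Hence, for every integer $l\geq1$,
\[
\|(H_k')^l-(1-O_k)H_k^l\|\leq(2l+1)M_k^l\delta_k .
\]
On $[0,M_k]$, the functions $g$ and $\psi$ are uniform limits of polynomials without constant term. Our second condition is that $\delta_k$ be so small, in terms of $M_k$ and $\varepsilon_k$, that
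\begin{equation}\label{holes}
\|\varphi(H_k')-(1-O_k)\varphi(H_k)\|\leq\varepsilon_k\qquad\text{for }\varphi=g,\psi .
\end{equation}
Since $\|g(H_k)\|\leq4$, we conclude from (c) and \eqref{holes} that
\begin{equation}\label{strong}
g(H_k')\to T\ \text{ strongly along any subsequence on which }T_k=T .
\end{equation}

\emph{Step 3: almost orthogonality.}
Let $C_k=(H_k'-4)_+$ and $Z_k=1_{[4,\infty)}(H_k')$, so that $C_k=Z_kC_kZ_k$. Since $\psi=1$ on $[4,\infty)$, property (b) and \eqref{holes} give
\begin{equation}\label{Zk}
\|Z_kf\|\leq\|\psi(H_k')f\|\leq3\|P_kf\|+3\|Q_kf\|+2\varepsilon_k\|f\| .
\end{equation}
Let $l<k$. Then $P_kr_l'(X)=0$ because $E_k\subset\Omega_l$, and $Q_ks_l(D)=0$ because $F_k\cap F_l=\emptyset$. Together with (a), this gives
\[
\|P_kH_l'\|=\|P_ks_l(D)\|\leq M_l\varepsilon_k,\qquad\|Q_kH_l'\|=\|Q_kr_l'(X)\|\leq M_l\varepsilon_k .
\]
Now $Z_l$ is the product of $H_l'$ and an operator of norm at most $1/4$. Hence \eqref{Zk} yields
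\begin{equation}\label{almost}
\|Z_kZ_l\|\leq4M_l\varepsilon_k,\qquad l<k .
\end{equation}

\emph{Step 4: exact orthogonality.}
For $k\geq0$, let $G_k$ be the projection onto the closed span of the ranges of $Z_j$, $j>k$. Consider the summation map $\Sigma:\bigoplus_{j>k}\Ran Z_j\to\HH$. By \eqref{almost} and \eqref{small},
\[
\|\Sigma^*\Sigma-1\|\leq\sum_{j\neq l}\|Z_jZ_l\|\leq8\sum_lM_l\delta_l\leq\frac12 .
\]
Therefore $\sum_{j>k}Z_j=\Sigma\Sigma^*\geq\frac12G_k$. For $k\geq1$ this implies
\[
\|G_kZ_k\|^2\leq2\sum_{j>k}\|Z_jZ_k\|^2\leq32M_k^2\delta_k^2 .
\]
Define $\widetilde C_k=(1-G_k)C_k(1-G_k)$. Since $\|C_k\|\leq M_k$, we obtain
\begin{equation}\label{Ctilde}
\|\widetilde C_k-C_k\|\leq2M_k\|G_kZ_k\|\leq12M_k^2\delta_k\leq2^{-k}.
\end{equation}
The range of $\widetilde C_k$ lies in that of $G_{k-1}-G_k$. So the nonnegative operators $\widetilde C_k$ have mutually orthogonal ranges.

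\emph{Step 5: the projections.}
For $i\geq1$ put $B_i=\widetilde C_{2i-1}+\widetilde C_{2i}$ and $h_i=4^{1-i}$. The essential spectrum of $C_{2i}=(s_{2i}(D)-4)_+$ is $[0,M_{2i-1}]$, and this is its whole spectrum. Hence $0\leq B_i\leq M_{2i-1}$. By \eqref{Ctilde}, each point of $[0,M_{2i-1}]$ lies within $h_i/4$ of the essential spectrum of $\widetilde C_{2i}$. The nonzero points of the latter belong to the essential spectrum of $B_i$. It follows that the projections
\[
\Pi_{i,l}=1_{(lh_i,\,(l+1)h_i]}(B_i),\qquad1\leq l<M_{2i-1}/h_i,
\]
have infinite rank. They are mutually orthogonal for all $i$ and $l$, and
\[
\Bigl\|B_i-\sum_llh_i\Pi_{i,l}\Bigr\|\leq h_i .
\]

Enumerate the $\Pi_{i,l}$ with $i\geq2$ as $\Pi_1,\Pi_2,\dots$. Let $\mathcal N_i$ be the set of indices that come from $B_i$, and put $c_n=lh_i$ if $\Pi_n=\Pi_{i,l}$. The projection $\Pi_0=1-\sum_{n\geq1}\Pi_n$ has infinite rank because it dominates $\Pi_{1,1}$. Finally, let
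\[
\tilde r_i=r'_{2i-1},\qquad\tilde s_i=s_{2i-1}+s_{2i},\qquad K_i=\tilde r_i(X)+\tilde s_i(D)-\sum_{n\in\mathcal N_i}c_n\Pi_n .
\]
Since $H_k'=g(H_k')+C_k$, the bound \eqref{Ctilde} gives
\[
\|K_i-g(H'_{2i-1})-g(H'_{2i})\|\leq2h_i .
\]
Thus the $K_i$ are uniformly bounded. By \eqref{strong}, they converge strongly to $T$ along $\mathcal I_T=\{i\geq2:T_{2i-1}=T\}$. Hence $\tr(\rho K_i)\to\tr(\rho T)$ along $\mathcal I_T$ for every trace class $\rho$. This is \eqref{retrieval}.
\end{proof}

\begin{remark}\label{tail}
Each $\Pi_n$ occurs in at most one term of the sequence in \eqref{retrieval}. The theorem therefore remains true if finitely many of the $\Pi_n$ are merged into $\Pi_0$.
\end{remark}

\section{Fourier method}\label{sec:fourier}

We now pass from the numbers $\tr(\rho T)$ to the state. Fix $\alpha,\beta,\phi,\phi'$ as in Definition \ref{adm}, and write $c_X=\cos(\alpha\cdot X+\phi)$ and $c_D=\cos(\beta\cdot D+\phi')$. The function
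\[
\mathcal F(t,t')=\tr\Bigl(\rho\,\bigl(\tfrac32+tc_X+t'c_D\bigr)^{-1}\Bigr),\qquad|t|,|t'|\leq\tfrac14,
\]
is real analytic, and \eqref{retrieval} gives its values at all rational points. The Neumann series shows that
\[
\partial_t\partial_{t'}\mathcal F(0,0)=\tfrac8{27}\tr\bigl(\rho\,(c_Xc_D+c_Dc_X)\bigr).
\]
Combining the four choices of $(\phi,\phi')$, we obtain
\begin{equation}\label{weyl}
\tr\bigl(\rho\,(\ee^{\ii\alpha\cdot X}\ee^{\ii\beta\cdot D}+\ee^{\ii\beta\cdot D}\ee^{\ii\alpha\cdot X})\bigr)=(1+\ee^{\ii\alpha\cdot\beta})\,\widehat\rho(\alpha,\beta),
\end{equation}
where $\widehat\rho(\alpha,\beta)=\tr(\rho\,\ee^{\ii\alpha\cdot X}\ee^{\ii\beta\cdot D})$ is the Fourier--Weyl transform of $\rho$.

The pairs $(\alpha,\beta)\in2\pi\mathbb Q^d\times\mathbb Q^d$ with $\ee^{\ii\alpha\cdot\beta}\neq-1$ are dense, and $\widehat\rho$ is continuous. So \eqref{weyl} determines $\widehat\rho$ everywhere. The operators $\ee^{\ii\alpha\cdot X}\ee^{\ii\beta\cdot D}$ span an irreducible unital $*$-algebra, which is $\sigma$-weakly dense by the bicommutant theorem. Hence $\widehat\rho$ determines $\rho$. We have proved the following.

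\begin{theorem}\label{unique}
Every state $\rho$ is determined by $\mu^X_\rho$, $\mu^D_\rho$ and the numbers $\tr(\rho\Pi_n)$, $n\geq1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). There are infinitely many disjoint open intervals that meet the spectrum of $A$. Divide them into infinitely many infinite families, and add the rest of $\R$ to the first family. This gives a Borel partition $\Delta_0,\Delta_1,\dots$ of $\R$ such that each $1_{\Delta_n}(A)$ has infinite rank. Let $W$ be a unitary that maps $\Ran1_{\Delta_n}(A)$ onto $\Ran\Pi_n$ for every $n$. Then $1_{\Delta_n}(WAW^*)=\Pi_n$, and Theorem \ref{unique} applies.

To bring $W$ close to the identity, fix orthonormal vectors $\varphi_1,\dots,\varphi_k$. By Remark \ref{tail}, we may merge any finite number of the $\Pi_n$ into $\Pi_0$, and we merge the corresponding $\Delta_n$ into $\Delta_0$. In this way all $\Pi_0\varphi_l$ and $1_{\Delta_0}(A)\varphi_l$ become as close to $\varphi_l$ as we wish. The Gram--Schmidt process gives orthonormal systems close to $(\varphi_l)$ in the ranges of $1_{\Delta_0}(A)$ and of $\Pi_0$. We choose $W$ so that it maps the first system to the second. Then each $W\varphi_l$ is close to $\varphi_l$.

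(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that $WAW^*$ has finite spectrum, with spectral projections $\mathsf E_1,\dots,\mathsf E_k$. Fix a real even function $f_0\neq0$. The real even functions form an infinite-dimensional real space. So one of them, $f_1$, is linearly independent of $f_0$ and satisfies $\operatorname{Re}\langle\mathsf E_lf_0,\ii f_1\rangle=0$ for all $l$. Put $f_\pm=f_0\pm\ii f_1$. Since $\hat f_0$ and $\hat f_1$ are real, we have $|f_+|=|f_-|$ and $|\hat f_+|=|\hat f_-|$. Also $\|\mathsf E_lf_+\|=\|\mathsf E_lf_-\|$ for all $l$. The functions $f_\pm$ are not proportional, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first claim, take the union of orthonormal bases of the spaces $\Ran\Pi_n$ and apply Theorem \ref{unique}. For the second, let $\mathcal U_0:\HH\to L^2(\R,\mu)$ be any unitary. Apply Theorem \ref{main} to the operator $A$ such that $\mathcal U_0A\,\mathcal U_0^*$ is multiplication by the variable, and take $\mathcal U=\mathcal U_0W^*$.
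\end{proof}

\section{Stability and sharpness}\label{sec:stab}

The reconstruction is continuous. On the other hand, it cannot be uniformly continuous for any choice of the third observable. The latter fact is in the spirit of the instability theorem for frames in \cite{CCD16}.

\begin{theorem}\label{stability}
(i) Let $\rho_k$ and $\rho$ be states. Suppose that $\mu^X_{\rho_k}\to\mu^X_\rho$ and $\mu^D_{\rho_k}\to\mu^D_\rho$ weakly, and that $\tr(\rho_k\Pi_n)\to\tr(\rho\Pi_n)$ for each $n$. Then $\rho_k\to\rho$ in trace norm.

(ii) Let $A$ be self-adjoint with infinite spectrum, and let $\varepsilon>0$. There are unit vectors $f_\pm$ with $|\langle f_+,f_-\rangle|<\varepsilon$ whose distributions of $X$, $D$ and $A$ differ by less than $\varepsilon$ in total variation.
\end{theorem}

\begin{proof}
(i) The operator $K_R=1_{\{|X|\leq R\}}1_{\{|D|\leq R\}}$ is compact. In the Hilbert--Schmidt norm,
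\[
\|(1-K_R)\rho_k^{1/2}\|_2\leq\mu^X_{\rho_k}(\{|x|>R\})^{1/2}+\mu^D_{\rho_k}(\{|\xi|>R\})^{1/2}.
\]
Weakly convergent sequences of probability measures are tight. So the right-hand side tends to zero as $R\to\infty$, uniformly in $k$, and the same is true of $\|\rho_k-K_R\rho_kK_R^*\|_1$. For fixed $R$, the set $\{K_R\rho_kK_R^*\}$ is relatively compact in trace norm. Hence so is $\{\rho_k\}$. Every limit point is a state with the same data as $\rho$, and it equals $\rho$ by Theorem \ref{unique}.

(ii) Choose disjoint Borel sets $\Delta_1,\dots,\Delta_k$ and unit vectors $a_l\in\Ran1_{\Delta_l}(A)$. For a fixed unit vector $b_0$, put $b=\ee^{\ii\lambda X_1}\ee^{-\ii\lambda D_1}b_0$. As $\lambda\to\infty$, the integrals $\int|a_l||b|$ and $\int|\hat a_l||\hat b|$ tend to zero for every $l$, and so does $\langle a_l,b\rangle$. For each $\lambda$ there is an $l$ with $\|1_{\Delta_l}(A)b\|\leq k^{-1/2}$. The spectral measures of $A$ for the vectors $a_l\pm b$ then differ by at most $4k^{-1/2}$ in total variation. Their position and momentum densities differ in $L^1$ by at most $4\int|a_l||b|$ and $4\int|\hat a_l||\hat b|$, respectively. Moreover, $\|a_l\pm b\|^2\to2$ and $\langle a_l+b,a_l-b\rangle\to0$. Take first $k$ and then $\lambda$ large, and normalize $a_l\pm b$.
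\end{proof}

We close this section with two examples.

\begin{remark}
If $A$ has an eigenvector $f$, then neither position nor momentum can be omitted, even for pure states. The argument is the one used for two bases in \cite[Proposition 1]{CHST15b}; compare \cite[Proposition 3]{LOPT26}. Choose $G\subset\R^d$ such that $f$ and $1_Gf$ are linearly independent. Then $f\pm\ii1_Gf$ are not proportional and have the same modulus. They also have the same distribution of $A$, because $\langle f,1_Gf\rangle$ is real. The same holds with $1_G(D)$ in place of $1_G(X)$. So all three measurements in the first part of Corollary \ref{cor} are necessary.
\end{remark}

\begin{remark}
The unitary $W$ cannot be dropped from Theorem \ref{main}. If $A$ commutes with complex conjugation, then $f_0\pm\ii f_1$, with $f_0$ and $f_1$ real and even, have the same three distributions. In particular, the harmonic oscillator does not complete the Pauli data. By Theorem \ref{main}, it is nevertheless a strong resolvent limit of unitarily equivalent operators that do.
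\end{remark}

\section{Conclusion}\label{sec:con}

We have characterized, up to unitary equivalence, the observables that complete the position and momentum distributions: they are exactly those with infinite spectrum. This proves Wright's conjecture for every spectral type for which it can hold, in every dimension and for mixed states. The reconstruction has two stages. A countable family of expectations is first retrieved by subtracting reference intensities, and the state is then recovered from its Fourier--Weyl transform.

The third observable is built inductively and involves very fine scales, and we do not claim that it is practical. It would be interesting to find an explicit basis with the same property, and to obtain a rate in Theorem \ref{stability}(i) for states of bounded energy.

\end{document}
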